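\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\Ent}{\mathsf H}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\dec}{\operatorname{dec}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}

\title{\bfseries Tight Soundness for Multi-Answer Birthday Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The birthday graph of a CSP on $n$ variables joins compatible assignments
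to $\ell$ variables. Let $\rho^*(K)$ be the largest density induced by
$K=\binom n\ell$ of its vertices. For Boolean ternary instances with bounded
occurrence and constant gap, Popa recently proved
$\rho^*(K)\le2\exp(-c\ell^3/(n^2\log(en/\ell)))$.
We show that every such instance satisfies
\[
 \log\frac1{\rho^*(K)}=\Theta\!\left(\min\left\{\frac{\ell^3}{n^2},\
 \frac\ell n+\frac{\ell^3}{n^2\log(en/\ell)}\right\}\right)
\]
for all $2\le\ell\le x_0n$, where $x_0>0$ is a constant. This settles the
intermediate range that Popa left open, and it shows that the logarithm
cannot be removed.

Our upper bound on the density holds up to $\ell=n-1$. Stated in terms of
the number of disjoint violated constraints, it needs no occurrence bound,
and its dependence on that number is optimal. It extends to every arity
$k\ge3$ and every alphabet size $q$, with a necessary additive term
$(q-2)/(q-1)$. For Boolean instances of any arity $k\ge3$, with bounded
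occurrence and constant gap, we also find the leading constant of
$\log(1/\rho^*(K))$ whenever $\ell=o(n)$ and $\rho^*(K)\to0$.
\end{abstract}

\section{Introduction}\label{sec:intro}

\paragraph{The soundness problem.}
Manurangsi's reduction to Densest $k$-Subgraph~\cite{Man} starts from a CSP
on $n$ variables and creates a vertex for each assignment to a set of
$\ell$ variables, called a \emph{view}. Two vertices are joined when their
union is consistent and violates no constraint. The restrictions of a
satisfying assignment form a clique on $K=\binom n\ell$ vertices. If the
instance is far from satisfiable, one wants to know the maximum density
$\rho^*(K)$ of $K$ vertices. These may include many answers on one view and
none on another.

Consider Boolean ternary instances with bounded occurrence and constant
gap. Manurangsi proved $\rho^*(K)\le2^{-\delta\ell^4/n^3}$ for
$n^{3/4}/\delta\le\ell\le n/2$. Popa~\cite[Theorem~2.1]{Popa} improved this to
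\begin{equation}\label{eq:popa}
 \rho^*(K)\le2\exp\!\left(-c\,\frac{\ell^3}{n^2\log(en/\ell)}\right)
\end{equation}
for $\ell\le x_0n$, which is informative once $\ell$ exceeds a constant
times $n^{2/3}(\log n)^{1/3}$. A separate argument in the same paper gives
$1-\rho^*(K)=\Omega(\ell^3/n^2)$ for $\ell\le\sqrt n$. Popa asks for a bound
between these two ranges, and also raises the questions of larger alphabets
and sharp constants.

\paragraph{The exact exponent: the main quantitative result.}
Two random views expose about $\ell^3/n^2$ constraints, so the natural
guess is $\rho^*(K)\le\exp(-c\ell^3/n^2)$. This guess is false. We prove
that for every instance as above,
\begin{equation}\label{eq:three}
 \boxed{\ \log\frac1{\rho^*(K)}\asymp
 \begin{cases}
 \ell^3/n^2, & 2\le\ell\le\sqrt n,\\[2pt]
 \ell/n, & \sqrt n\le\ell\le\sqrt{n\log n},\\[2pt]
 \ell^3/\bigl(n^2\log(en/\ell)\bigr), & \ell\ge\sqrt{n\log n},
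 \end{cases}\ }
\end{equation}
provided $\ell\le x_0n$. The upper bound on $\rho^*(K)$ holds for all
$2\le\ell<n$. In particular $n^{2/3}(\log n)^{1/3}$ is the true threshold
for a constant gap: when $\ell$ is of smaller order, some $K$ vertices have
density $1-o(1)$.

\paragraph{The mechanism: errors buy entropy.}
A dense selection can first discard every view that is likely to expose a
violated constraint. Too few views survive, so it restores the cardinality
by giving each survivor many answers, each with a few wrong bits. The
position of a wrong bit carries about $\log(n/\ell)$ nats, and the bit
conflicts with only an $\ell/n$ fraction of the other vertices. This
exchange rate produces the logarithm in \eqref{eq:three}. In the middle
range one wrong bit per vertex is enough. Our soundness proof shows that no
selection achieves a better rate.

\paragraph{General sources and leading constants.}
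Theorem~\ref{thm:upper} covers every arity $k\ge3$ and alphabet size $q$,
with constants depending on nothing else. For $q\ge3$ the density need not
tend to zero, and we identify its worst-case limit as the Tur\'an density
$(q-2)/(q-1)$. Theorem~\ref{thm:sharp} computes the Boolean exponent up to
a factor $1+o(1)$. At constant gap, the logarithm occurs for $k=3$ and
disappears for $k\ge4$.

\paragraph{Scope of the results.}
The results are combinatorial, and we claim no new hardness of
approximation. The matching constructions assume bounded occurrence. The
leading constant is obtained for Boolean instances with $\ell=o(n)$ and
$\rho^*(K)\to0$.

\paragraph{Roadmap.}
Section~\ref{sec:def} states the theorems, and Section~\ref{sec:guide}
describes the proofs informally. Section~\ref{sec:upper} proves soundness
and Section~\ref{sec:lower} gives the matching constructions.
Sections~\ref{sec:related} and~\ref{sec:discussion} discuss earlier work and
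open problems. Appendix~\ref{sec:sharp} derives the leading constants.

\section{Models and theorem statements}\label{sec:def}

\paragraph{Birthday graph and the source parameter.}
Let $\phi$ be a CSP with variables $[n]$ and alphabet $\Sigma$, where
$|\Sigma|=q\ge2$. Each constraint is an arbitrary predicate on a scope of
exactly $k\ge3$ distinct variables. A \emph{literal} is a pair
$(i,v)\in[n]\times\Sigma$, and we identify partial assignments with sets of
literals. A \emph{forbidden set} is an assignment to the scope of a
constraint that violates it. A set of literals is \emph{valid} if it has at
most one literal on each variable and contains no forbidden set.

The vertices of $G_{\phi,\ell}$ are all assignments to $\ell$ variables.
Vertices $X,Y$, possibly equal, are \emph{compatible} if $X\cup Y$ is valid.
The edges are the compatible pairs of distinct vertices. For a set $H$ of
$K=\binom n\ell$ vertices let $\rho(H)=|E(H)|/\binom K2$, and let
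$\rho^*(K)=\max_H\rho(H)$.

Let $\nu$ be the largest integer such that every assignment violates $\nu$
constraints with pairwise disjoint scopes. We assume that $\phi$ is
unsatisfiable, so $1\le\nu\le n/k$. Logarithms are natural. Put
\[
 x=\frac\ell n,\qquad h=\Bigl\lceil\frac k2\Bigr\rceil,\qquad
 \Lambda=\log\frac n{\nu x},\qquad
 \Psi=\min\left\{\nu x^k,\ x+\frac{\nu x^{h+1}}\Lambda\right\}.
\]
Note that $1\le\Lambda\le2\log n$.

\begin{theorem}[Soundness at every view size]\label{thm:upper}
For all $k\ge3$ and $q\ge2$ there is $c=c(k,q)>0$ such that, for every such
$\phi$ and every $h\le\ell<n$,
\[
 \boxed{\rho^*(K)\le\frac{q-2+e^{-c\Psi}}{q-1}.}
\]
In particular, Boolean instances satisfy $\rho^*(K)\le e^{-c\Psi}$.
\end{theorem}

\begin{theorem}[A matching selection in every instance]\label{thm:lower}
For all $k\ge3$ and $d\ge1$ there are $C,x_0>0$ such that, if every variable
of $\phi$ occurs in at most $d$ constraints and $h\le\ell\le x_0n$, then
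$\rho^*(K)\ge e^{-C\Psi}$.
\end{theorem}

Some restriction on $\ell$ is needed at each end. If $\ell<h$, two views
expose no constraint and $\rho^*(K)=1$. If $\ell>n-\nu$, no vertex is valid
and $\rho^*(K)=0$. Proposition~\ref{prop:turan} shows that the term
$(q-2)/(q-1)$ is also needed.

\begin{corollary}[Boolean ternary sources]\label{cor:ternary}
Let $q=2$ and $k=3$. Suppose that each variable occurs in at least one and
at most $d$ constraints, and that every assignment violates at least an
$\varepsilon$ fraction of the constraints. Then \eqref{eq:three} holds for
$2\le\ell\le x_0n$, with constants depending only on $d,\varepsilon$. Its
upper bound on $\rho^*(K)$ holds for all $2\le\ell<n$.
\end{corollary}
\begin{proof}
Every assignment violates at least $\varepsilon n/3$ constraints, and each
constraint meets at most $3d$ constraints. A greedy choice gives
$\nu\ge\varepsilon n/(9d)$. Hence $\nu\asymp n$ and
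$\Lambda\asymp\log(en/\ell)$, and the two theorems apply.
\end{proof}

\paragraph{Frames and the leading constant.}
Let $q=2$, and write $\bar s$ for the literal opposite to $s$. A
\emph{frame} is any set $A$ of literals. Its \emph{dual} is
$A^*=\{s:\bar s\notin A\}$. Thus $A^{**}=A$ and $|A|+|A^*|=2n$, and the
self-dual frames are the complete assignments. For $k=3$, let $P(A)$ be the
set of pairs $\{s,s'\}\subseteq A$ such that either $s'=\bar s$, or
$\{s,s',s''\}$ is forbidden for some $s''\in A^*$. Define
\[
 \kappa(\phi)=\min_{|A|=n}\bigl(|P(A)|+|P(A^*)|\bigr).
\]
For any $k$, let $m_*(\phi)$ be the minimum, over complete assignments, of
the number of distinct scopes that carry a violated constraint.

\begin{theorem}[Leading constants]\label{thm:sharp}
Fix $k\ge3$, $d\ge1$ and $\gamma>0$. Consider a sequence of Boolean
instances with occurrence at most $d$ and $\nu\ge\gamma n$, together with
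view sizes for which $x\to0$ and $\Psi\to\infty$. Then
\[
 \log\frac1{\rho^*(K)}=(1+o(1))\cdot
 \begin{cases}
 \kappa(\phi)\,x^3/\log(1/x), & k=3,\\[2pt]
 (2^k-2k-2)\,m_*(\phi)\,x^k, & k\ge4.
 \end{cases}
\]
\end{theorem}

By Theorems~\ref{thm:upper} and~\ref{thm:lower}, the condition
$\Psi\to\infty$ is equivalent here to $\rho^*(K)\to0$. The minimum defining
$\kappa$ need not be attained by an assignment. For example, split $[n]$
into an even number of triples, each with an unsatisfiable constraint.
Every assignment gives the value $2n$. The frame containing all literals of
half the triples gives $n$.

\section{Proof guide: the exchange rate between entropy and density}
\label{sec:guide}

This section is informal and takes $q=2$, $k=3$ and $\nu\asymp n$.

\paragraph{The dense selection.}
Fix an assignment, and keep the views that meet each violated scope at most
once. Two such views never expose a violated scope, but they form only an
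$e^{-\Theta(nx^2)}$ fraction of all views. Flipping $r$ bits in all possible
ways multiplies the count by $\binom\ell r$. So $r$ of order
$1+nx^2/\log(1/x)$ brings the count back to $K$. Two of the resulting
vertices are compatible with probability $e^{-\Theta(rx)}$.

\paragraph{One random edge.}
For soundness, take a uniform compatible pair $(X,Y)$ from a selection of
density $e^{-\Delta}$. Each endpoint has entropy at least $\log K-\Delta$,
and $I(X;Y)\le\Delta$. Reveal the variables in order, and let each endpoint
predict its next symbol from its own past. The total probability that the
predictions conflict is at most $\Delta$. A one-variable inequality shows
that a unit of conflict yields only $O(\log(1/x)/x)$ units of entropy.

\paragraph{Decoding at low density.}
If $\Delta\log(1/x)/x$ is small compared with $nx^2$, the two predictions
must name the same single value at most variables. An independent second
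neighbour of $X$ then supplies one assignment that describes both
endpoints. After thinning, their views are close in relative entropy to
random sets and have little mutual information. Such sets cannot avoid all
the constraints that this assignment violates.

\section{Soundness by sequential decoding}\label{sec:upper}

Fix a set $H$ of $K$ vertices. In this section, implied constants depend
only on $k$ and $q$, and on $\eta$ where it appears. We also regard a vertex
as a string in $(\Sigma\cup\{*\})^n$, with $*$ at the unassigned variables.

\subsection{Cliques, predictors and forced intersections}

Let $t_j=t_j(H)$ be the probability that $j$ independent uniform members of
$H$ are pairwise compatible, with $t_1=1$. The last inequality below is the
Moon--Moser bound~\cite{MM}. We include its proof because our relation has
loops.

\begin{lemma}[From edges to cliques]\label{lem:cliques}
\[
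 \frac{Kt_2-1}{K-1}\le\rho(H)\le t_2\le\frac{q-2+t_q^{1/(q-1)}}{q-1}.
\]
\end{lemma}
\begin{proof}
If $H$ has $K_1$ valid vertices, then $t_2K^2=\rho(H)K(K-1)+K_1$. Invalid
vertices are isolated, so $\rho(H)K\le K_1\le K$. This gives the first two
inequalities.

Put $\sigma=1-(q-1)(1-t_2)$. It remains to show that $t_q\ge\sigma^{q-1}$
when $\sigma>0$. Among $j+1\ge3$ samples, let $N$ count the pairwise
compatible $j$-subsets. Either $N\le2$, or all samples are pairwise
compatible and $N=j+1$. Hence $\E N(N-2)\le(j^2-1)t_{j+1}$. Also
$\E N=(j+1)t_j$, and Cauchy--Schwarz gives
$\E N(N-1)\ge(j+1)j\,t_j^2/t_{j-1}$. Together these yield
\[
 (j-1)\Bigl(1-\frac{t_{j+1}}{t_j}\Bigr)\le j\Bigl(1-\frac{t_j}{t_{j-1}}\Bigr).
\]
By induction, $t_{j+1}/t_j\ge1-j(1-t_2)\ge\sigma>0$ for $1\le j<q$.
\end{proof}

The \emph{predictor} of a random string $X$ at $i$ is the conditional law
of $X_i$ given $X_{<i}$. Let $p_i,p_i',r_i$ be the predictors of $X$, of
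$Y$, and of the string of pairs $(X_i,Y_i)$. The chain rule gives
\begin{equation}\label{eq:chain}
 I(X;Y)=\sum_i\E\,\KL(r_i\,\|\,p_i\otimes p_i')
 =\sum_i\E\,\KL\bigl(\operatorname{law}(X_i\mid X_{<i},Y)\,\|\,p_i\bigr).
\end{equation}
We combine this with the standard Hellinger bound
\begin{equation}\label{eq:hell}
 \KL(r\|p)\ge\sum_u\bigl(\sqrt{r(u)}-\sqrt{p(u)}\bigr)^2\ge p(\{u:r(u)=0\}).
\end{equation}
For a random $\xi\in\{0,1\}^m$, let $D_\alpha(\xi)$ be the relative entropy
of its law from the product law $\Ber(\alpha)^m$. We identify sets with
their indicator strings.

\begin{lemma}[Forced intersections]\label{lem:intersect}
Let $\xi,\zeta\in\{0,1\}^m$ be jointly distributed, and let
$\alpha,\beta,\eta\in(0,1)$. With $\alpha_j=\Pr[\xi_j=1\mid\xi_{<j}]$,
\begin{equation}\label{eq:exceptional}
 \E\,\#\{j:\alpha_j<(1-\eta)\alpha\}\le\frac{4D_\alpha(\xi)}{\eta^2\alpha}.
\end{equation}
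Moreover,
\[
 \E\sum_j\xi_j\zeta_j+\frac{I(\xi;\zeta)}\eta\ge(1-\eta)^3\alpha\beta
 \left(m-\frac{4D_\alpha(\xi)}{\eta^2\alpha}
        -\frac{4D_\beta(\zeta)}{\eta^2\beta}\right).
\]
\end{lemma}
\begin{proof}
We have $D_\alpha(\xi)=\sum_j\E\KL(\Ber(\alpha_j)\|\Ber(\alpha))$. By
\eqref{eq:hell}, a term with $\alpha_j<(1-\eta)\alpha$ is at least
$\alpha\eta^2/4$. This proves \eqref{eq:exceptional}.

Define $\beta_j$ from $\zeta$ in the same way, and let
$r_j=\Pr[\xi_j\zeta_j=1\mid\xi_{<j},\zeta_{<j}]$. For $p,r\ge0$,
Cauchy--Schwarz gives $(1-\eta)p\le r+(\sqrt r-\sqrt p)^2/\eta$. Take
$p=\alpha_j\beta_j$ and $r=r_j$, and sum over $j$. By \eqref{eq:chain} and
\eqref{eq:hell},
\[
 (1-\eta)\,\E\sum_j\alpha_j\beta_j\le\E\sum_j\xi_j\zeta_j+I(\xi;\zeta)/\eta.
\]
Now apply \eqref{eq:exceptional} to both strings.
\end{proof}

\subsection{The one-variable inequality}

For a law $p$ on $\Sigma\cup\{*\}$ define
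\[
 \Phi(p)=p(*)\log\frac{1-x}{p(*)}+\sum_{v\in\Sigma}p(v)\log\frac x{p(v)}.
\]
If $X$ is a random vertex with predictors $p_i$ and entropy $\Ent(X)$, then
\begin{equation}\label{eq:entropy}
 \sum_i\E\Phi(p_i)=\Ent(X)+\log\bigl(x^\ell(1-x)^{n-\ell}\bigr)
 \ge\Ent(X)-\log K-\log(n+1),
\end{equation}
because $\ell$ is a mode of the binomial law with parameters $n,x$. For any
weights $w_v\in(0,1]$, Jensen's inequality gives
\begin{equation}\label{eq:gibbs}
 \Phi(p)\le\log\Bigl(1+x\Bigl(\sum_vw_v-1\Bigr)\Bigr)
 +\sum_vp(v)\log\frac1{w_v}.
\end{equation}

Fix $\tau=\tau(q)>0$ with $q^2\tau\log(e/\tau)\le1/2$ and
$8q\tau\log(2q)\le1$. Let $\eta\in(0,1/2]$ and $z=(1-\eta)x$. A value
$v\in\Sigma$ is \emph{active} for $p$ if $p(v)\ge\tau x$. Set $\dec(p)=v$ if
$v$ is the only active value and $p(v)\ge z$. Otherwise set
$\dec(p)=\bot$. Borrowing the terms of~\cite{Man}, call a tuple of laws
$(p^1,\dots,p^q)$
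\begin{itemize}[leftmargin=2em,itemsep=0pt]
\item \emph{good} if all $\dec(p^a)$ equal the same value of $\Sigma$;
\item \emph{bad} if one law has all values active and the others have none;
\item \emph{terrible} otherwise.
\end{itemize}
Its \emph{conflict} is $\chi=\sum_{a<b}\sum_{v\ne v'}p^a(v)p^b(v')$, where
$v,v'$ range over $\Sigma$.

\begin{lemma}[Entropy against conflict]\label{lem:letter}
There are $c,C>0$, depending only on $q$ and $\eta$, such that for all
$x\in(0,1)$ and $\theta\in(0,1/e]$,
\[
 \sum_{a=1}^q\Phi(p^a)\le C\,\frac{\log(1/\theta)}x\,\chi+q^2\theta x
 -c\bigl(x\one_{\rm terrible}+x^2\one_{\rm bad}\bigr).
\]
\end{lemma}
\begin{proof}
Call $(a,v)$ active if $v$ is active for $p^a$. Say that $(a,v)$ and
$(b,v')$ \emph{clash} if $a\ne b$ and $v\ne v'$. In each case we apply
\eqref{eq:gibbs} and $\log(1+s)\le s$.

If two active pairs clash, then $\chi\ge\tau^2x^2$. Unit weights give
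$\sum_a\Phi(p^a)\le q(q-1)x$, so $C=q^2/\tau^2$ and $c\le1$ suffice.
Otherwise the active pairs all share their index or all share their value,
so there are at most $q$ of them.

If there are fewer than $q$, give active pairs weight $1$ and inactive pairs
weight $\tau$. Then
$\sum_a\Phi(p^a)\le-x+q^2\tau x\log(e/\tau)\le-x/2$.

Suppose there are exactly $q$. Every inactive pair now clashes with an
active one, so the inactive pairs have total mass at most $\chi/(\tau x)$.
Weights $1$ on active pairs and $\theta$ on inactive pairs give
\[
 \sum_a\Phi(p^a)\le q^2\theta x+\frac{\log(1/\theta)}{\tau x}\chi .
\]
This settles good tuples. For a bad tuple, one use of $\log(1+s)\le s$ has
$s=(q-1)x$, and so has slack at least $x-\log(1+x)\ge x^2/4$. For a terrible
tuple, the active pairs share a value $v$ and some $p^a(v)<z$. Changing the
weight of $(a,v)$ to $1-\eta$ lowers the bound by at least
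$x\bigl(\eta+(1-\eta)\log(1-\eta)\bigr)$, a positive multiple of $x$.
\end{proof}

\subsection{Decoding one assignment}

\begin{proposition}[Low-density decoder]\label{prop:decode}
Suppose $t_q(H)=e^{-\Delta}>0$. Let $\eta\in(0,1/2]$, $z=(1-\eta)x$ and
$\theta\in(0,1/e]$. For a sufficiently large $C=C(q,\eta)$ put
\[
 D=C\left(\frac{\log(1/\theta)}x\,\Delta+\theta\ell+\log(n+1)\right).
\]
There are a random variable $U$, a partial assignment $g_U$ determined by
$U$, and random sets $S,T\subseteq[n]$ such that:
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item in expectation, $g_U$ leaves at most $D/x^2$ variables unassigned;
\item the restriction of $g_U$ to $S\cup T$ is always valid;
\item $D_z(S)$ and $D_z(T)$, computed conditionally on $U$, each have
expectation at most $D$;
\item $I(S;T\mid U)\le\Delta$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: the predictions agree.}
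Let $(X^1,\dots,X^q)$ be a uniform pairwise compatible tuple from $H$. Its
entropy is $q\log K-\Delta$, and each entry has entropy at most $\log K$.
Hence
\begin{equation}\label{eq:budget}
 \sum_a\Ent(X^a)\ge q\log K-\Delta,\qquad I(X^a;X^b)\le\Delta\quad(a\ne b).
\end{equation}
Let $p_i^a$ be the predictors of $X^a$, and let $\chi_i$ be the conflict of
$(p_i^1,\dots,p_i^q)$. Compatible vertices never give a variable different
values. So \eqref{eq:chain} and \eqref{eq:hell} imply
$\sum_i\E\chi_i\le\binom q2\Delta$. Let $N_{\rm terr}$ and $N_{\rm bad}$
count the variables whose tuples are terrible and bad. Sum
Lemma~\ref{lem:letter} over $i$, and use \eqref{eq:entropy} and
\eqref{eq:budget}. For large $C$ we obtain
\[
 \E\bigl[xN_{\rm terr}+x^2N_{\rm bad}\bigr]\le D_0,\qquad\Delta\le D_0,
 \qquad\text{where }D_0=\eta D/3.
\]

Put $X=X^1$, $Y=X^2$, $g_X(i)=\dec(p_i^1)$ and $g_Y(i)=\dec(p_i^2)$. The
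strings $g_X,g_Y$ differ only at terrible variables, since both equal $\bot$
at a bad one. Let $U$ be a conditionally independent copy of $Y$ given $X$.
Compute $g_U$ from $U$ as $g_Y$ is computed from $Y$, and read $\bot$ as
unassigned. Then (i) holds. The expected Hamming distances from $g_U$ to
$g_X$ and to $g_Y$ are at most $D_0/x$ and $2D_0/x$. Since $U-X-Y$ is a
Markov chain, each of $I(X;U)$, $I(Y;U)$ and $I(X;Y\mid U)$ is at most
$\Delta$.

\emph{Step 2: thin the views.}
Build $S$ from $(U,X)$ with independent coins, by the following rules.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item If $g_U(i)=\bot$, include $i$ with probability $z$.
\item If $g_U(i)=g_X(i)=v\in\Sigma$, include $i$ with probability
$\one\{X_i=v\}\,z/p_i^1(v)$.
\item Otherwise omit $i$.
\end{enumerate}
Build $T$ from $(U,Y)$ in the same way, with fresh coins. The restriction
of $g_U$ to $S\cup T$ is contained in $X\cup Y$, which proves (ii). Data
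processing proves (iv).

For (iii), fix $U=u$ and consider a reference experiment. In it, $X$ has
its \emph{unconditional} law, and rule (c) includes $i$ with probability
$z$. The rule used at $i$ is determined by $X_{<i}$. Given $X_{<i}$ and the
earlier coins, each rule now includes $i$ with probability exactly $z$.
Thus the reference law of $S$ is $\Ber(z)^n$. The relative entropy of the
true law of $(X,S)$ given $U=u$ from its reference law equals
\[
 \KL\bigl(\operatorname{law}(X\mid U=u)\,\|\operatorname{law}(X)\bigr)
 +\E[\text{number of uses of (c)}\mid U=u]\,\log\frac1{1-z}.
\]
Here $\log\frac1{1-z}\le x/\eta$. Averaging over $u$ and applying data
processing bounds the mean of $D_z(S)$ by $\Delta+D_0/\eta\le D$. For $T$
the bound is $\Delta+2D_0/\eta\le D$.
\end{proof}

\subsection{The near-clique range}

The term $\log(n+1)$ makes Proposition~\ref{prop:decode} too weak for small
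views. There we adapt Popa's majority decoder and exposure
argument~\cite[Theorem~2.3 and Lemma~B.2]{Popa} to general $q$, $k$ and
$\ell$.

\begin{lemma}[Near-clique deficit]\label{lem:near}
For $h\le\ell<n$ we have $1-t_2(H)=\Omega(\min\{x,\nu x^k\})$.
\end{lemma}
\begin{proof}
Put $\delta=1-t_2$. Let $g(i)\in\Sigma$ be a most frequent value of variable
$i$ in $H$. Let $L$ be the set of $i$ for which fewer than $\tau xK$ members
of $H$ contain $(i,g(i))$. Let $\epsilon$ be the fraction of $H$ that
disagrees with $g$ somewhere outside $L$. Each such vertex is incompatible
with at least $\tau xK$ members, so $\epsilon\le\delta/(\tau x)$.

Call a view $S$ \emph{missing} if $g|_S\notin H$, and let $f$ be the
fraction of missing views. Since $|H|=K$, this is also the fraction of $H$
that disagrees with $g$. We claim that $f\le2\epsilon$, and we may assume
$\epsilon\le1/2$. Let $H'$ consist of the members that agree with $g$
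outside $L$. Let $N(V)$ count the variables of $L$ assigned by $V$. The mean
of $N$ is at most $q\tau x|L|$ on $H$, and at most twice that on $H'$. A
view $S$ carries at most $q^{|S\cap L|}$ members of $H'$. The inequalities
of Jensen and Maclaurin now give
\[
 (1-\epsilon)Ke^{-x|L|/4}\le\sum_{V\in H'}(2q)^{-N(V)}
 \le\sum_S2^{-|S\cap L|}\le K\Bigl(1-\frac{|L|}{2n}\Bigr)^\ell
 \le Ke^{-x|L|/2}.
\]
Hence $x|L|\le8\epsilon$, and $f\le\epsilon+q\tau x|L|\le2\epsilon$.
Therefore $\delta\ge\tau xf/2$.

Choose $\nu$ disjoint scopes violated by $g$, and split each into parts of
sizes $h$ and $k-h$. A uniform view contains a given first part with
probability $\alpha=\Omega(x^h)$. It contains a given second part with
probability $\beta=\Omega(x^{k-h})$, and $\beta\ge\alpha$. If
$f>\min\{1,\nu\alpha\}/32$, the lemma follows because $h+1\le k$.

Otherwise take independent uniform views $S,T$. Let $Z$ count the scopes
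whose first part lies in $S$ and whose second part lies in $T$. Put
$\mu=\E Z=\nu\alpha\beta$. The events that a uniform view contains each of
two disjoint sets are negatively correlated. Hence $\E Z^2\le\mu+\mu^2$,
and Cauchy--Schwarz gives
\[
 \E[Z\one\{S\text{ missing}\}]\le\beta\sqrt{f(\nu\alpha+\nu^2\alpha^2)}\le\mu/4.
\]
The same bound holds for $T$, since $\beta\ge\alpha$. By the second moment
method, with probability at least
$(\mu/2)^2/(\mu+\mu^2)\ge\min\{1,\mu\}/8$ neither view is missing and
$Z>0$. Each such pair of views gives a different incompatible ordered pair
in $H$. Thus $\delta\ge\min\{1,\mu\}/8$.
\end{proof}

\subsection{Putting the two ranges together}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Put $W=\nu x^h$, and let $C_1\ge2$ be a large constant. Since $\nu\le n$,
\begin{equation}\label{eq:W}
 e^{-h\Lambda}\le W/n\le W/\ell\le e^{-\Lambda}.
\end{equation}

Suppose first that $W<C_1\log(n+1)$. By \eqref{eq:W} and $\Lambda\ge1$ we
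have $W/\Lambda=O(1)$, so $\Psi=O(\min\{x,\nu x^k\})$.
Lemmas~\ref{lem:cliques} and~\ref{lem:near} give $\rho(H)\le1-c\Psi$, which
implies the theorem.

Now suppose $W\ge C_1\log(n+1)$. By Lemma~\ref{lem:cliques} we may assume
$t_q=e^{-\Delta}>0$, and it suffices to prove $\Delta=\Omega(\Psi)$. Apply
Proposition~\ref{prop:decode} with $\eta=1/2$ and $\theta=c_1W/\ell$, for a
small constant $c_1$. By \eqref{eq:W}, $\log(1/\theta)=O(\Lambda)$.

Condition on $U$, extend $g_U$ to a complete assignment, and choose $\nu$
disjoint violated scopes. Keep those on which $g_U$ is fully defined, and
split each into parts of sizes $h$ and $k-h$. Let $\xi_j$ indicate that $S$
contains the first part of scope $j$. Let $\zeta_j$ indicate that $T$
contains its second part. By (ii), $\xi_j\zeta_j=0$. With $\alpha=z^h$ and
$\beta=z^{k-h}$, data processing gives $D_\alpha(\xi)\le D_z(S)$ and
$D_\beta(\zeta)\le D_z(T)$. Apply Lemma~\ref{lem:intersect} and average
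over $U$:
\[
 2\Delta\ge\frac{z^k}8\Bigl(\nu-\frac D{x^2}-\frac{32D}{z^h}\Bigr)
 \ge\frac{z^k}8\Bigl(\nu-\frac{33D}{z^h}\Bigr).
\]
If $D\le\nu z^h/66$, then $\Delta\ge\nu z^k/32=\Omega(\Psi)$. Otherwise
$D>2^{-h}W/66$. For small $c_1$ and large $C_1$, the terms $\theta\ell$ and
$\log(n+1)$ in $D$ account for at most half of this amount. Hence
$\Delta=\Omega(xW/\Lambda)$. Since $W\ge\Lambda$ in this range,
$xW/\Lambda\ge\Psi/2$.
\end{proof}

\section{Matching constructions}\label{sec:lower}

Until the proof of Theorem~\ref{thm:lower}, let $q=2$ and let each variable
occur in at most $d$ constraints. Implied constants depend on $k$ and $d$,
and $x\le x_0(k,d)$ is small.

Two literals are \emph{near} if their variables coincide or share a scope.
Each literal is near at most $d'=2kd$ literals. A family $\cF$ of nonempty
sets of at most $k$ literals is \emph{local} if the literals within each
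member are pairwise near, and at most $2d'\ell$ members are singletons. A
set is \emph{$\cF$-free} if it contains no member of $\cF$. Put
$w(\cF)=\sum_{F\in\cF}x^{|F|}$ and $n'=n-4d'\ell$.

\begin{lemma}[Avoidance from below]\label{lem:avoid}
Let $A$ be a set of $n$ literals, let $\cF$ be local, and let $S$ be a
uniform $\cF$-free $r$-subset of $A$, where $r\le2\ell$. Then
$\Pr[F\subseteq S]\le(r/n')^{|F|}$ for every set $F$. If $\cF\cup\cG$ is
local, then
\[
 \Pr[S\text{ is $\cG$-free}]\ge\prod_{F\in\cG}\bigl(1-(r/n')^{|F|}\bigr).
\]
For $r\le\ell$, this is at least $\exp(-(1+O(x))w(\cG))$.
\end{lemma}
\begin{proof}
A free set stays free when we add a literal that is near none of its
elements and is not a singleton of $\cF$. So a free set of size below $r$
has at least $n'$ extensions in $A$. Let $|F|\le r$, order $S$ at random,
and condition on its first $r-|F|$ entries. The remaining entries are
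uniform over at least $(n')^{|F|}$ sequences. They therefore list $F$ in a
prescribed order with probability at most $(n')^{-|F|}$. By symmetry, the
same holds for each of the at most $r^{|F|}$ choices of positions. This
proves the first claim. For the second, add the members of $\cG$ to $\cF$
one at a time.
\end{proof}

\begin{lemma}[Rounding]\label{lem:round}
Let $\mu$ be a law on valid vertices whose point masses are at most $1/K$.
For some $K$-set $H$, the value $t_2(H)$ is at least the probability that
two independent samples from $\mu$ are compatible.
\end{lemma}
\begin{proof}
If one mass lies strictly between $0$ and $1/K$, then at least two do. Move
mass between these two vertices. Each is compatible with itself, so the
compatibility probability is a convex quadratic in the amount moved. We can
therefore bring one of the masses to $0$ or $1/K$ without loss. Repeat.
\end{proof}

\begin{lemma}[Planting errors]\label{lem:plant}
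There is $C_2=C_2(k,d)$ with the following property. Let $A_1$ be a frame
of size $n$, and let $A_2=A_1^*$. For $j=1,2$, let $\cF_j$ be a local family
without singletons such that every $\cF_j$-free subset of $A_j$ is valid.
Let $J$ count the ordered partitions $(F_1,F_2)$ of forbidden sets in which
each $F_j$ is an $\cF_j$-free subset of $A_j$, and assume that all of these
have $|F_2|\ge2$. Let $r_1,r_2$ be positive integers with
\begin{equation}\label{eq:plant}
 r_j\log\frac\ell{3r_j}\ge(1+C_2x)\,w(\cF_j).
\end{equation}
Then some $K$-set $H$ satisfies
\[
 t_2(H)\ge\frac12\exp\Bigl(-(1+O(x))\bigl((r_1+r_2)x+Jx^k\bigr)
 -O(r_1r_2/n)\Bigr).
\]
If $(A_1,\cF_1,r_1)=(A_2,\cF_2,r_2)$, the factor $1/2$ can be omitted.
\end{lemma}
\begin{proof}
\emph{Step 1: two laws with small point masses.}
Choose an \emph{error set} $E_j$ uniformly among the $r_j$-subsets of the
complement of $A_j$ in which no two literals are near. Then choose a
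\emph{core} $S_j$ uniformly among the $\cF_j$-free $(\ell-r_j)$-subsets of
$A_j$ with no literal near $E_j$. The vertex $V_j=E_j\cup S_j$ is valid and
determines both parts. Call its law $\mu_j$.

Write $r=r_j$. By Lemma~\ref{lem:avoid}, each error set has probability at
most $(r/n')^r$. By the same lemma, it has at least
$\binom n{\ell-r}\exp(-(1+O(x))(w(\cF_j)+d'rx))$ cores. Also
\[
 \binom n{\ell-r}\ge K\,\frac{\ell(\ell-1)\cdots(\ell-r+1)}{n^r}
 \ge K\Bigl(\frac\ell{en}\Bigr)^r.
\]
So each point mass of $\mu_j$ is at most
$K^{-1}(3r/\ell)^re^{(1+O(x))w(\cF_j)}$. For large $C_2$, this is at most
$1/K$ by \eqref{eq:plant}.

\emph{Step 2: compatibility.}
Sample $V_1,V_2$ independently. By Lemma~\ref{lem:avoid}, with probability
at least $e^{-O(r_1r_2/n)}$ no literal of $E_2$ is near $E_1$. Fix such
error sets. For each $s\in E_{3-j}$, put into a family $\cG_j$ the singleton
$\{\bar s\}$ and the set $F\setminus\{s\}$ for every forbidden $F\ni s$.
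Since $k\ge3$, we have $w(\cG_j)\le(1+O(x))r_{3-j}x$. Thus, with probability
at least $\exp(-(1+O(x))(r_1+r_2)x)$, each core $S_j$ is $\cG_j$-free.
Condition on this event. The cores are still independent, and each is a
uniform free set for a local family.

Any other literal of $V_1\cup V_2$ that is near an error $s\in E_{3-j}$
lies in $S_j$. Hence no opposite pair or forbidden set in $V_1\cup V_2$
contains an error. The union of the cores has no opposite pair, because
each core is valid and $A_2=A_1^*$. The only remaining obstruction is one of
the $J$ partitions with $F_1\subseteq S_1$ and $F_2\subseteq S_2$. Given
$S_1$, Lemma~\ref{lem:avoid} shows that none occurs with probability at
least
\[
 \exp\Bigl(-(1+O(x))\sum_{(F_1,F_2)}\one\{F_1\subseteq S_1\}\,x^{|F_2|}\Bigr).
\]
The same lemma bounds the mean of the sum by $(1+O(x))Jx^k$. Apply Jensen's
inequality, and then apply Lemma~\ref{lem:round} to $(\mu_1+\mu_2)/2$. The
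mixture costs at most a factor $1/2$, and nothing if $\mu_1=\mu_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose an assignment $g$ whose largest family of disjoint violated scopes
has size $\nu$. Every violated scope meets this family, so $g$ contains at
most $kd\nu$ forbidden sets. We use nothing else about $g$. If $q>2$, keep
only $g(i)$ and one other value at each variable $i$. This passes to an
induced subgraph, so we may assume $q=2$.

First take the $K$ restrictions of $g$. The union of two independent
uniform views can be extended at random to a uniform $2\ell$-set.
Lemma~\ref{lem:avoid}, with $\cF=\varnothing$ and $r=2\ell$, gives
$t_2\ge e^{-O(\nu x^k)}$. This is $e^{-O(\Psi)}$ if $\nu x^k\le x$.

If $\nu x^k>x$, then $W=\nu x^h>1$, and we consider a second selection. In
Lemma~\ref{lem:plant} take $A_1=A_2=g$. Let $\cF_1=\cF_2$ consist of all
$h$-subsets of the forbidden sets contained in $g$. Any partition of a
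$k$-set into two parts has a part of size at least $h$, so $J=0$. Also
$w(\cF_j)\le C'W$ for a constant $C'$. Let
$r_1=r_2=r=\lceil4C'W/\Lambda\rceil$, which is $O(W)$. By \eqref{eq:W} and
$e^\Lambda\ge1/x$, we have $\ell/(3r)\ge e^{\Lambda/2}$ when $x_0$ is small.
So \eqref{eq:plant} holds, and we get
$t_2\ge e^{-O(rx)}=e^{-O(x+xW/\Lambda)}$.

In all cases some $H$ has $t_2\ge e^{-O(\Psi)}$. Since $\Psi\le\ell x^2$
and $K\ge x^{-\ell}$, we have $t_2\ge1/(K-1)$ for small $x_0$.
Lemma~\ref{lem:cliques} then gives $\rho(H)\ge(Kt_2-1)/(K-1)\ge t_2^2$.
\end{proof}

\begin{proposition}[The Tur\'an term is necessary]\label{prop:turan}
Let $q\ge3$ and let $k(q-1)$ divide $n$. Some instance with $d=1$ and
$\nu=n/k$ has $\rho^*(K)\ge(q-2)/(q-1)$ for all $1\le\ell\le n/(kq(q-1))$.
\end{proposition}
\begin{proof}
Partition $[n]$ into scopes with unsatisfiable constraints, and divide the
scopes into $q-1$ equal groups. For each group, consider the vertices that
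use only its variables and at most one variable per scope. There are at
least $(qn/(q-1)-kq\ell)^\ell/\ell!\ge K$ of them. Vertices from different
groups are adjacent. So the graph contains a balanced complete
$(q-1)$-partite graph on $K$ vertices.
\end{proof}

\section{Comparison with prior work}\label{sec:related}

\paragraph{The bounds of Manurangsi and Popa.}
The graph and the division into good, bad and terrible variables come from
Manurangsi~\cite{Man}. A frame and its dual correspond to a maximal
consistent pair of flattenings in that proof, which also uses the two kinds
of pairs counted by $P(A)$. Manurangsi further observed that non-Boolean
sources can produce large bicliques. Proposition~\ref{prop:turan} is a
multipartite form of that obstruction.

The closest work is Popa's~\cite{Popa}. It already obtains the correct
order of the exponent in the range where \eqref{eq:popa} is informative. It
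also proves the soundness half of the first line of \eqref{eq:three}, with a
matching example. Lemma~\ref{lem:near} follows that near-clique argument.
The new parts here are the decoder at low density, the planted-error
construction, soundness in the remaining ranges and for general
$\nu,k,q$, and the leading constants. Both earlier low-density proofs count
large bicliques, whereas we analyse one random edge, or one random
$q$-clique.

\paragraph{Information theory and birthday repetition.}
Birthday repetition was introduced by Aaronson, Impagliazzo and
Moshkovitz~\cite{AIM}. Manurangsi and Raghavendra~\cite{MR} proved
exponential decay for two-prover games, where each question receives one
answer. Braverman, Ko, Rubinstein and Weinstein~\cite{BKRW} used entropy to
control repeated and omitted views in a related graph.

\paragraph{Disjointness and rounding.}
Lemma~\ref{lem:intersect} is in the spirit of the rectangle bound for set
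disjointness of Babai, Frankl and Simon~\cite{BFS}. See~\cite{HMST} for
entropy arguments about families with many disjoint pairs.
Lemma~\ref{lem:round} is an instance of pipage rounding~\cite{AS}.

\section{Discussion and open problems}\label{sec:discussion}

Theorem~\ref{thm:lower} applies to every bounded-occurrence instance. So no
choice of such a ternary source gives this graph a constant gap at
$\ell=o(n^{2/3}(\log n)^{1/3})$.

We have not determined the leading constant when $\Psi$ stays bounded, or
when $\ell$ is proportional to $n$. For $q\ge3$, under the hypotheses of
Theorem~\ref{thm:lower}, our results give
$1-\rho^*(K)\asymp\min\{1,\Psi\}$. We do not know whether $e^{-c\Psi}$ is
the true worst-case rate of convergence to $(q-2)/(q-1)$.

\appendix
\section{Complete proof of the leading constants}\label{sec:sharp}

We assume the hypotheses of Theorem~\ref{thm:sharp}. Then
$\Psi\asymp nx^3/\log(1/x)$ for $k=3$, and $\Psi\asymp nx^k$ for $k\ge4$.
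Throughout, $\eta\in(0,1/2)$ is fixed while the limit is taken, and it is
sent to zero at the end.

Both $m_*$ and $\kappa$ are $\Theta(n)$. They are $O(n)$ by bounded
occurrence, and $m_*\ge\nu$. To see that $\kappa\ge\nu$, take any frame $A$
and extend $A\cap A^*$ to an assignment. Consider $\nu$ disjoint scopes that
it violates. Each of them either contains a variable with both literals in
$A$ or both in $A^*$, or has its forbidden set inside $A\cap A^*$. Either
way it supports a pair of $P(A)\cup P(A^*)$.

\subsection{The dense selections}

Let $k=3$. Take a frame $A_1$ attaining $\kappa$, and let $A_2=A_1^*$. Let
$\cF_j$ consist of $P(A_j)$ and the forbidden sets contained in $A_j$. Then
$J=0$ in Lemma~\ref{lem:plant}, and $w(\cF_j)=|P(A_j)|x^2+O(nx^3)$. Put
\[
 r_j=\bigl\lceil(|P(A_j)|+\eta n)\,x^2/\log(1/x)\bigr\rceil .
\]
Eventually $\ell/(3r_j)\ge1/x$, and \eqref{eq:plant} holds. The lemma gives
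$\log(1/t_2)\le(\kappa+2\eta n+o(n))x^3/\log(1/x)$.

Let $k\ge4$. Take $A_1=A_2=g$, an assignment attaining $m_*$. Let $\cF_j$
consist of the $(k-1)$-subsets of the forbidden sets contained in $g$. The
free partitions are those with both parts of size at least two, so
$J=(2^k-2k-2)m_*$. Since $w(\cF_j)=O(nx^{k-1})$, condition
\eqref{eq:plant} holds with $r_j=\lceil Cnx^{k-1}/\log(1/x)\rceil$ for a
large constant $C$. Here $r_jx=o(nx^k)$, so $\log(1/t_2)\le(1+o(1))Jx^k$.

In both cases $\log K\ge\ell\gg\Psi$, so Lemma~\ref{lem:cliques} gives
$\rho(H)\ge(1-o(1))t_2$. This proves the required upper bounds on
$\log(1/\rho^*(K))$.

For the lower bounds, let $H$ attain $\rho^*(K)$ and write
$t_2(H)=e^{-\Delta}$. Then $\Delta\le\log(1/\rho^*(K))=O(\Psi)$, and it
suffices to bound $\Delta$ from below.

\subsection{Soundness for arity three}

Let $(X,Y)$ be a uniform compatible pair from $H$. For a literal $s$ on
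variable $i$, define
\[
 a_s=\frac{\Pr[s\in X\mid X_{<i}]}x,\qquad
 a_s'=\frac{\Pr[s\in X\mid X_{<i},Y]}x,\qquad
 b_s=\frac{\Pr[s\in Y\mid Y_{<i}]}x .
\]
Since $I(X;Y)\le\Delta$, equations \eqref{eq:chain} and \eqref{eq:hell} give
\begin{gather}
 \sum_s\E\,a_sb_{\bar s}\le\frac\Delta{x^2},\qquad
 \sum_s\E\bigl(\sqrt{a_s}-\sqrt{a_s'}\bigr)^2\le\frac\Delta x,\label{eq:I12}\\
 \sum_s\E\bigl[b_s\one\{X\cup\{s\}\text{ is invalid}\}\bigr]\le\frac\Delta x.
 \label{eq:I3}
\end{gather}

\paragraph{Step 1: the exact exchange rate.}
Let $\psi(t)=t\log t-t+1\ge0$ and $\lambda=(1+\eta)\log(1/x)$. We claim
that, uniformly over $0\le m\le M$,
\begin{equation}\label{eq:scalar}
 1-\psi(m)-\lambda Mm\le\eta\psi(M)+o(x).
\end{equation}
Maximizing over $m\ge0$ bounds the left side by $e^{-\lambda M}$. This is
$o(x)$ when $M\ge1-\eta/2$. Choose a constant $M_0\in(0,1/2)$ with
$1-\psi(M_0)\le\eta\psi(M_0)$. For $M\le M_0$, the claim holds because $\psi$
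decreases on $[0,1]$. For the remaining $M$, we eventually have
$e^{-\lambda M_0}\le\eta\psi(1-\eta/2)$. This proves \eqref{eq:scalar}.

Let $p_i$ be the predictor of $X$, and put
$R_i=(1-x)\psi(p_i(*)/(1-x))$. Define $R_i'$ in the same way for $Y$.
Expanding $\psi$ gives the identity
\[
 \Phi(p_i)=x-x\psi(a_{(i,0)})-x\psi(a_{(i,1)})-R_i .
\]
By \eqref{eq:entropy} and \eqref{eq:budget},
\[
 x\sum_s\E\bigl[\psi(a_s)+\psi(b_{\bar s})-1\bigr]+\sum_i\E(R_i+R_i')
 \le\Delta+2\log(n+1)=o(nx^2).
\]
Put $M_s=\max\{a_s,b_{\bar s}\}$. Using \eqref{eq:scalar} and
\eqref{eq:I12}, we obtain
\begin{equation}\label{eq:master}
 \boxed{(1-\eta)x\sum_s\E\psi(M_s)+\sum_i\E(R_i+R_i')
 \le\frac{\lambda\Delta}x+o(nx^2).}
\end{equation}
The right side is $O(nx^2)$. We now bound the left side from below.

\paragraph{Step 2: the predictors define a frame.}
Let $\delta_s=\min\{a_s,b_{\bar s}\}+|M_s-1|$. By \eqref{eq:I12} and
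Cauchy--Schwarz, the minima have expected sum $o(n)$. By
\eqref{eq:master}, $\sum_s\E\psi(M_s)=o(n)$. For every $\epsilon>0$ there is
$C_\epsilon$ with $|t-1|\le\epsilon+C_\epsilon\psi(t)$ for all $t\ge0$.
Hence $\sum_s\E\delta_s=o(n)$.

Define $A=\{s:b_{\bar s}<1/2\}$, a function of $Y$, and
$B=\{s:a_{\bar s}<1/2\}$, a function of $X$. Note that
$A^*=\{s:b_s\ge1/2\}$. If $\delta_s<1/2$, exactly one of $a_s,b_{\bar s}$ is
below $1/2$. In that case $|a_s-\one_A(s)|\le\delta_s$ and
$\bar s\notin B\triangle A^*$. If $\delta_s\ge1/2$, then
$|a_s-\one_A(s)|\le1+\delta_s\le3\delta_s$. Also
$\sum_s\E a_s=\sum_s\E a_s'=n$, so \eqref{eq:I12} and Cauchy--Schwarz give
$\sum_s\E|a_s-a_s'|\le\sqrt{4n\Delta/x}=o(n)$. Therefore
\begin{equation}\label{eq:L1}
 \sum_s\E|a_s-\one_A(s)|+\sum_s\E|a_s'-\one_A(s)|+\E|B\triangle A^*|=o(n).
\end{equation}
Since $\sum_s\E[a_s'\mid Y]=n$, it follows that $\E\bigl||A|-n\bigr|=o(n)$.
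Adding or removing one literal changes $|P(\cdot)|$ by $O(1)$. Thus
\begin{equation}\label{eq:kappa}
 \E|P(A)|+\E|P(B)|\ge\kappa-o(n).
\end{equation}
Write $P(A)=P_0(A)\sqcup P_1(A)$, where $P_0(A)$ consists of the opposite
pairs.

\paragraph{Step 3: opposite pairs.}
Put $u_i=a_{(i,0)}+a_{(i,1)}$, so that $p_i(*)=1-xu_i$. Taylor expansion of
$\psi$ at $1$, with its monotonicity on each side of $1$, gives
\[
 R_i\ge(\tfrac12-o(1))\,x^2\min\{1,(u_i-1)^2\}.
\]
The minimum is a Lipschitz function of $u_i$. By \eqref{eq:L1}, its
expected sum is, up to $o(n)$, the expected number of variables on which
$A$ has zero or two literals. The counts of these two kinds differ by
$\bigl||A|-n\bigr|$. Hence
\begin{equation}\label{eq:P0}
 \sum_i\E R_i\ge x^2\,\E|P_0(A)|-o(nx^2).
\end{equation}
By symmetry, the same holds for $R_i'$ and $B$.

\paragraph{Step 4: constraint pairs.}
Write each pair of $P_1(A)$ as $(s,s')$, on variables $i<i'$. Call it a
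\emph{hit} if $s\in X$. Measure distances in the graph that joins variables
sharing a scope. A hit is \emph{clean} if
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $b_{\bar s'}\le\eta$;
\item no variable within distance two of $i$ is assigned by $Y$ or by $X_{<i}$;
\item $a_{s'}\le\eta$.
\end{enumerate}
Let $\mathcal Q$ be the set of pairs of $P_1(A)$ that satisfy (a) and (b).
Since $s'\in A$, condition (a) fails only if $\delta_{s'}>\eta$. Condition
(b) fails for $O(\ell)$ pairs. So $\E|\mathcal Q|=\E|P_1(A)|-o(n)$.
Membership of $(s,s')$ in $\mathcal Q$ is determined by $(Y,X_{<i})$, and
each literal lies in $O(1)$ pairs. By \eqref{eq:L1}, the expected number of
hits in $\mathcal Q$ is
\[
 x\,\E\sum_{(s,s')\in\mathcal Q}a_s'=x\,\E|P_1(A)|+o(nx).
\]

Next we show that few hits fail (c). A pair of $P_1(A)$ contained in $X$
has a witness $s''$ with $b_{s''}\ge1/2$ for which $X\cup\{s''\}$ is
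invalid. Each literal witnesses $O(1)$ pairs. By \eqref{eq:I3}, the expected
number of pairs of $P_1(A)$ contained in $X$ is $O(\Delta/x)$. Being a hit
is determined by $(Y,X_{<i'})$, so this expectation equals
$x\,\E\sum_{\rm hits}a_{s'}'$. Now
$a_{s'}\le2a'_{s'}+2(\sqrt{a_{s'}}-\sqrt{a'_{s'}})^2$, and \eqref{eq:I12}
gives
\[
 \E\sum_{\rm hits}a_{s'}=O(\Delta/x^2)=o(nx).
\]
The expected number of clean hits is therefore $x\,\E|P_1(A)|+o(nx)$.

A clean hit gives a literal $s'$ with $M_{s'}\le\eta$. Exchanging $X$ and
$Y$ defines clean hits of $P_1(B)$, and each of those gives
$M_{\bar s'}\le\eta$. All these literals are distinct. Indeed, suppose two
hits give the same literal. Their first variables are then within distance
two. If the hits come from different endpoints, both violate (b). If they
come from the same endpoint, their first variables differ and the later one
violates (b). Consequently
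\[
 \sum_s\E\psi(M_s)\ge\psi(\eta)\,x\bigl(\E|P_1(A)|+\E|P_1(B)|\bigr)-o(nx).
\]
Insert this and \eqref{eq:P0} into \eqref{eq:master}, and use
\eqref{eq:kappa}. We get
\[
 \Delta\ge\left(\frac{(1-\eta)\psi(\eta)}{1+\eta}\,\kappa-o(n)\right)
 \frac{x^3}{\log(1/x)}.
\]
Since $\psi(\eta)\to1$ as $\eta\to0$, this proves Theorem~\ref{thm:sharp}
for $k=3$.

\subsection{Soundness for larger arity}

Let $k\ge4$, and apply Proposition~\ref{prop:decode} with $\theta=x^k$.
Since $\Delta=O(nx^k)$ and eventually $nx^{k-1}\ge n^{1/k}$, we have
$D=O(nx^{k-1}\log(1/x))$. Below, all predictors, entropies and divergences
are computed conditionally on $U$, and $\E$ includes the average over $U$.

Consider the distinct scopes on which $g_U$ is fully defined and violates a
constraint. By (i), their expected number is at least
$m_*-dD/x^2=m_*-o(n)$. A \emph{split} $\pi=(C_1,C_2)$ is an ordered
partition of such a scope into two parts of size at least two. Each scope
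has $2^k-2k-2$ splits. For a split $\pi$, let $i=\max C_2$ and let $N$ be
the union of all scopes containing $i$. Put
$z_i=\Pr[i\in T\mid T\cap[i-1]]$, and define
\begin{gather*}
 \xi_\pi=\one\{S\cap N=C_1\},\qquad
 \zeta_\pi=\one\{T\cap N\cap[i-1]=C_2\setminus\{i\}\},\\
 \zeta_\pi'=\zeta_\pi\one\{z_i\ge(1-\eta)z\}.
\end{gather*}
The event $\xi_\pi\zeta_\pi'=1$ is determined by $S$ and $T\cap[i-1]$. By
(ii), it forces $i\notin T$. It holds for at most one split with a given
$i$. Hence (iv), \eqref{eq:chain} and \eqref{eq:hell} give
\begin{equation}\label{eq:splits}
 \Delta\ge(1-\eta)z\;\E\sum_\pi\xi_\pi\zeta_\pi'.
\end{equation}

By greedy colouring, divide the splits into $O(1)$ classes so that, within
a class, the sets $N$ are disjoint and the numbers $|C_1|$, $|N|$ and
$|N\cap[i-1]|$ are constant. Let $\xi,\zeta,\zeta'$ be the strings indexed by
one class. If $S$ and $T$ had law $\Ber(z)^n$, then $\xi$ and $\zeta$ would
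have product Bernoulli laws, with parameters $\alpha$ and $\beta$ satisfying
\[
 \alpha\beta=(1-O(x))z^{k-1},\qquad\alpha=\Omega(x^{k-2}),\qquad
 \beta=\Omega(x^{k-3}),\qquad\beta\le1/2.
\]
By (iii) and data processing, $\E D_\alpha(\xi)$ and $\E D_\beta(\zeta)$ are
at most $D=o(nx^{k-2})$.

It remains to pass from $\zeta$ to $\zeta'$. Since $\zeta'\le\zeta$ and
$\beta\le1/2$, the product law gives $\zeta'$ at least the mass that it
gives $\zeta$. Also $\Ent(\zeta')\ge\Ent(\zeta)-\Ent(\zeta-\zeta')$. Hence
\[
 D_\beta(\zeta')\le D_\beta(\zeta)+\Ent(\zeta-\zeta').
\]
The string $\zeta-\zeta'$ has length at most $n$. By
\eqref{eq:exceptional} applied to $T$, it has $O(D/x)$ ones in expectation.
Subadditivity and the concavity of binary entropy give
\[
 \E\,\Ent(\zeta-\zeta')=O\bigl(nx^{k-2}\log^2(1/x)\bigr)=o(nx^{k-3}).
\]
Finally, $\E I(\xi;\zeta')\le\Delta=o(nx^{k-1})$. Apply
Lemma~\ref{lem:intersect} to $(\xi,\zeta')$, sum over the classes, and
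average over $U$:
\[
 \E\sum_\pi\xi_\pi\zeta_\pi'\ge(1-\eta)^3z^{k-1}(2^k-2k-2)m_*-o(nx^{k-1}).
\]
With \eqref{eq:splits}, this gives
$\Delta\ge(1-\eta)^{k+4}(2^k-2k-2)m_*x^k-o(nx^k)$. Letting $\eta\to0$
completes the proof of Theorem~\ref{thm:sharp}.\qed

\end{document}
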